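\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\RL}{R_{\sf L}}
\newcommand{\DB}{D_{\sf B}}
\newcommand{\DE}{D_{\sf E}}
\newcommand{\dB}{d_{\sf B}}
\newcommand{\dE}{d_{\sf E}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{property}{Property}

\title{The Henchman Problem with Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the henchman problem of Schieler and Cuff, the secrecy of a Shannon cipher system is measured by the size of the smallest list with which an eavesdropper can approximate the source. Their solution assumes that she observes only the public message. We solve the problem for an eavesdropper with arbitrary memoryless side information. The legitimate receiver may also have side information, provided it is a degraded version of hers. We give a single-letter formula for the critical list rate. Below it, a suitable code makes every list fail with high probability; above it, some list succeeds with high probability against every code. For lossless communication the formula holds under degradation in either direction. For lossy communication, two examples show that the hypothesis can be neither reversed nor weakened to ``less noisy.'' The converse rests on an attack in which the henchman supplies several slightly perturbed copies of the side information.
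\end{abstract}

\section{Introduction}
In the Shannon cipher system \cite{Shannon}, Node A conveys an i.i.d.\ source $X^n$ to Node B by a public message $M$, using a shared key $K$ of rate $R_0$. When the key is too short to hide everything, one must specify what the eavesdropper is to be denied. Yamamoto \cite{Yamamoto} asked that her reconstruction of the source be poor. Schieler and Cuff \cite{Henchman} let her output $2^{n\RL}$ reconstructions and charged her only for the best one. Equivalently, she outputs one reconstruction after hearing $n\RL$ bits from a henchman who knows the source. Solved for the list rate, their main theorem \cite[Theorem 3]{Henchman} says that the best code keeps her above distortion $\DE$ for list rates up to
\begin{equation}\label{eq:old}
\max_{P_{Y|X}:\ I(X;Y)\le R,\ \E \dB(X,Y)\le \DB}\ \min\{R_X(\DE),\ R_0+R_{X|Y}(\DE)\}.
\end{equation}
Here $R$ is the message rate, $\DB$ is the distortion allowed at Node B, and $R_X$ and $R_{X|Y}$ are the ordinary and conditional rate-distortion functions.

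This guarantee can collapse if the eavesdropper has a noisy view of the source. Suppose that $n$ uniform bits are sent losslessly with $R_0=1/2$, and that she sees each bit independently with probability $0.6$. The code of \cite{Henchman} leaves about $2^{n/2}$ decryptions, which resemble independent random sequences. A wrong decryption agrees with her bits with probability about $2^{-0.6n}$, so she finds the source with no list at all. A one-time pad on half of the bits does better, but one guess still gives her Hamming distortion $0.1$. We will see that the best code withstands exponentially large lists at every distortion below $1/6$, and that $1/6$ is the limit.

In this paper the eavesdropper observes side information $W^n$, Node B observes side information $S^n$, and Node A sees neither. Theorem~\ref{thm:main} gives the critical list rate whenever $S$ is a degraded version of $W$. This covers every joint distribution of $(X,W)$ when Node B has no side information, and it reduces to \eqref{eq:old} when $W$ is absent too. The optimal code generally has to concede part of the source in order to protect the rest.

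The list measure was extended to noisy wiretap channels by Yu, Li and Li \cite{YLL}. Weinberger and Merhav \cite{WM} and Issa and Wagner \cite{IW} found the best exponent for the probability that one guess succeeds. These results concern systems without source side information. With side information, the optimal \emph{equivocation} was found by Villard and Piantanida \cite{VP} and, with a key, by Ghourchian et al.\ \cite{GSOS}. Our two-layer code has the architecture used there, and our formula is that of \cite{GSOS} with conditional rate-distortion functions in place of conditional entropies. The substitution is not automatic: their formula is tight for all side information, whereas ours provably is not. For a single reconstruction, Song, Cuff and Poor \cite{SCP} gave an inner bound without a key. Schieler and Cuff \cite{RDT} treated noisy disclosure of the source, where the key cost $I(V;W|U)$ already appears. To our knowledge, the list problem with side information had not been solved.

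\subsection*{Organization}
Section~\ref{sec:prelim} sets up the problem and Section~\ref{sec:main} states the result. The converse is proved in Section~\ref{sec:conv} and achievability in Section~\ref{sec:ach}. Section~\ref{sec:lossless} treats lossless communication, and Section~\ref{sec:limits} gives the two counterexamples.

Most of the work is in the converse. The expression in \eqref{eq:old} is not convex in $\DE$, so bounds on the henchman's average rate and average distortion do not suffice. We instead construct auxiliary \emph{sequences} that the eavesdropper can compute, and we control their joint type. That type need not satisfy the required Markov chain, but its mean does. The henchman makes the mean type available at negligible cost by means of the blowing-up phenomenon \cite{AGK}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
Alphabets are finite, logarithms are binary, and $h$ is the binary entropy function. We write $T_{x^n}$ for the type of $x^n$, $\|\cdot\|$ for total variation distance, $[r]^+=\max\{r,0\}$, and $\delta_n=n^{-1/3}$. A subscript on $H$, $I$ or $\E$ names the underlying distribution. ``With high probability'' means with probability tending to one. The distortion measures $\dB(x,y)$ and $\dE(x,z)$ are finite and nonnegative, and are averaged over the letters of a sequence. As in \cite{Henchman}, every $x$ has some $z$ with $\dE(x,z)=0$.

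\subsection{Conditional rate-distortion function}
For a distribution $Q_{XA}$ and $D\ge0$, let
\[
R_{X|A}(D;Q)=\min_{Q_{Z|XA}:\ \E \dE(X,Z)\le D} I(X;Z|A).
\]
We omit $Q$ when it is clear.

\begin{property}\label{pr}
The conditional rate-distortion function satisfies:
\begin{enumerate}[(a)]
\item For fixed alphabets, it is continuous in $Q$.
\item If $X-A-A'$ is a Markov chain, then $R_{X|A}(D)\le R_{X|A'}(D)$.
\item It is zero if and only if $\E \dE(X,z(A))\le D$ for some function $z$.
\item $R_{X|A}(D)=\sup_{\lambda\ge0}\{\sum_a Q(a)F_\lambda(Q_{X|A=a})-\lambda D\}$, where $F_\lambda(p)=\min_{P_{Z|X}}\{I(X;Z)+\lambda\E \dE(X,Z)\}$ for $X\sim p$.
\item For each $a^n$ and joint type $T$, some set of at most $2^{n(R_{X|A}(D;T)+o(1))}$ sequences $z^n$ covers, within distortion $D$, every $x^n$ with $T_{x^na^n}=T$. The $o(1)$ term is uniform in $a^n$ and $T$.
\end{enumerate}
\end{property}
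Part (a) is in \cite[Proposition 1]{IW}. For (b), generate $Z$ optimally from $(X,A')$; then $I(X;Z|A)\le I(X;Z|A,A')\le I(X;Z|A')$. Part (c) is immediate and (d) is Lagrange duality. For (e), apply the type-covering lemma \cite[Lemma 9.1]{CK} to each subsequence $\{i:a_i=a\}$, at the distortion level that the optimal test channel assigns to $a$. Subsequences shorter than $\sqrt n$ are described exactly.

\subsection{Problem setup}
The triple $(X^n,S^n,W^n)$ is i.i.d.\ according to $P_{XSW}$, and $P_X$ has full support. The key $K$ is uniform on $\cl K$ and independent of the triple.

\begin{defn}
A code consists of an encoder $P_{M|X^nK}$, with $M\in\cl M$, and a decoder $P_{Y^n|MKS^n}$. A sequence of codes is \emph{admissible} for $(R,R_0,\DB)$ if
\[
\tfrac1n\log|\cl M|\le R+o(1),\qquad \tfrac1n\log|\cl K|\le R_0+o(1),
\]
and $\Pb[\dB(X^n,Y^n)\le \DB+\eps]\to1$ for every $\eps>0$.
\end{defn}

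\begin{defn}
The eavesdropper's success probability against a code is
\[
\pi_n(\RL,\DE)=\max_{\cl L}\ \Pb\Big[\min_{z^n\in\cl L(M,W^n)}\dE(X^n,z^n)\le \DE\Big],
\]
where $\cl L$ ranges over maps from $(m,w^n)$ to sets of at most $2^{n\RL}$ sequences.
\end{defn}

We call $S$ a \emph{degraded version} of $W$ if $P_{S|X}$ is $P_{W|X}$ followed by some channel from $\cl W$ to $\cl S$.

\subsection{The henchman problem}
Suppose that a henchman who sees everything, including $K$, sends a binary string of length at most $nr$. From this string and $(M,W^n)$, the eavesdropper forms one reconstruction. Her outputs over all such strings form a list of size at most $2^{nr+1}$ that does at least as well. This is one direction of the equivalence in \cite[Proposition 1]{Henchman}, and we use it to describe attacks.

\section{Main Result}\label{sec:main}
A \emph{scheme} $\sigma$ consists of a channel $P_{V|X}$ to a finite set and two functions $u(v)$ and $y(v,s)$. It defines the joint distribution $P_{XSW}P_{V|X}$, with $U=u(V)$. Let $\Sigma$ be the set of schemes with
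\begin{equation}\label{eq:feas}
I(X;V|S)\le R,\qquad \E \dB(X,y(V,S))\le \DB .
\end{equation}
We assume that $\Sigma$ is nonempty, since otherwise no admissible sequence exists \cite{WZ}. Define
\begin{align}
\kappa&=R_0+I(V;S|U)-I(V;W|U),\notag\\
\Lambda(\sigma)&=\min\big\{R_{X|UW}(\DE),\ \kappa+R_{X|VW}(\DE)\big\},\label{eq:Lambda}\\
\Lambda^*&=\sup_{\sigma\in\Sigma}\Lambda(\sigma).\notag
\end{align}
The appendix shows that the supremum is attained with $|\cl U|\le|\cl X|+4$ and $|\cl V|\le(|\cl X|+3)(|\cl X|+4)$.

\begin{thm}\label{thm:main}
Suppose that $S$ is a degraded version of $W$.
\begin{enumerate}[(a)]
\item If $\RL<\Lambda^*$, some admissible sequence of codes has $\pi_n(\RL,\DE)\to0$.
\item If $\RL>\Lambda^*$, every admissible sequence of codes has $\pi_n(\RL,\DE)\to1$.
\end{enumerate}
\end{thm}

The two terms in \eqref{eq:Lambda} describe two attacks on a layered code whose first layer $U^n$ is conceded. The henchman can compress the source at once, with $(U^n,W^n)$ as side information. Alternatively, he can first identify the second layer. About $2^{n(R_0+I(V;S|U))}$ candidates for $V^n$ are compatible with the message. Testing them against $W^n$ lowers the exponent by $I(V;W|U)$, which leaves $\kappa$. Conceding more in $U$ helps the first attack but weakens this test. Part (b) says that no code, layered or not, does better.

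When $S$ is constant, replacing $V$ by $(U,y(V))$ preserves \eqref{eq:feas} and cannot decrease $\Lambda$. Thus, for \emph{every} $P_{XW}$, the critical list rate without side information at Node B is
\[
\max_{P_{UY|X}:\ I(X;U,Y)\le R,\ \E \dB(X,Y)\le \DB}\min\big\{R_{X|UW}(\DE),\ R_0-I(Y;W|U)+R_{X|UYW}(\DE)\big\}.
\]
If $W$ is constant as well, a constant $U$ is optimal and we recover \eqref{eq:old}.

Part (a) follows from a stronger statement, which needs no degradedness and in which one code serves against all eavesdroppers.

\begin{thm}\label{thm:ach}
Fix $P_{XS}$ and $\sigma\in\Sigma$. There is an admissible sequence of codes with the following property. For every $P_{W|X}$, $\dE$ and $\DE$, there are events $\cl E_n$ with $\Pb[\cl E_n]\to1$ such that every list of rate $\RL$ satisfies
\begin{equation}\label{eq:exp}
\Pb\Big[\min_{z^n\in\cl L(M,W^n)}\dE(X^n,z^n)\le \DE,\ \cl E_n\Big]\le 2^{-n(\Lambda(\sigma)-\RL-o(1))}.
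\end{equation}
The $o(1)$ term does not depend on the list.
\end{thm}

\section{Converse}\label{sec:conv}
Fix an admissible sequence and $\eta>0$. We construct a henchman who sends at most $n(\Lambda^*+\eta+o(1))$ bits and succeeds with high probability. Since $\eta$ is arbitrary, this proves Theorem~\ref{thm:main}(b).

Admissibility, $\pi_n$ and $\Lambda^*$ depend only on $P_{XS}$ and $P_{XW}$, so we may assume that $X-W-S$ is a Markov chain. We may then give $S^n$ to the eavesdropper: it is a function of $W^n$ and independent randomness, whose most favorable value she can fix. Choose $\eps_n\to0$ with $\Pb[\dB(X^n,Y^n)>\DB+\eps_n]\le\eps_n$. By fixing Node B's private randomness, we may take the decoder to be a function $g(m,k,s^n)$.

Write $\Theta=(X^n,M,K)$ and $\Omega=(S^n,W^n)$. Given $\Theta=\theta$, the pairs $(S_i,W_i)$ are independent with laws $P_{SW|X=x_i}$.

\subsection{Auxiliary sequences}
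There is a finite set $\cl Q$ of strictly positive distributions on $\cl W$ such that every distribution $p$ satisfies $p\le2^\eta q$ pointwise for some $q\in\cl Q$. Indeed, $q=2^{-\eta}p+(1-2^{-\eta})\mathrm{Unif}$ works on a neighborhood of $p$, and the simplex is compact.

Let $s^n[i\gets s]$ be $s^n$ with its $i$th letter replaced by $s$. For each $s\in\cl S$, choose $u_i(\cdot|s)\in\cl Q$ by a fixed rule so that
\[
\Pb\big[W_i=w\,\big|\,M=m,\ S^n=s^n[i\gets s],\ W^{i-1}=w^{i-1}\big]\le 2^\eta u_i(w|s)\quad\text{for all }w.
\]
The choice is arbitrary if the conditioning event has probability zero. Let $f_i(s)$ be the $i$th letter of $g(m,k,s^n[i\gets s])$, and put $v_i=(u_i,f_i)$. These are finite-valued counterparts of the auxiliary variables used for equivocation in \cite{VP,GSOS}.

The alphabet $\cl V=\cl Q^{\cl S}\times\cl Y^{\cl S}$ does not depend on $n$. For $v=(u,f)$, set $u(v)=u$ and $y(v,s)=f(s)$, so that $y(v_i,s_i)$ is the actual output of Node B. The sequence $u^n$ is a function of $(m,\omega)$, and $v^n$ is a function of $(m,k,\omega)$. Moreover,
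\begin{equation}\label{eq:fresh}
v_i\text{ does not depend on }s_i\text{ or on }w_i,\dots,w_n .
\end{equation}

Let $T(\theta,\omega)$ be the joint type of $(v^n,x^n,s^n,w^n)$. There are at most $(n+1)^N$ such types, where $N=|\cl V||\cl X||\cl S||\cl W|$. For any distribution $T$ on this alphabet, define
\[
c(T)=\sum_{u,s,w}T(u,s,w)\log\frac1{u(w|s)},\qquad
\psi(T)=\tfrac1n\log|\cl K|+H_T(W|V,S)-c(T).
\]
The function $c$ is linear, so $\psi$ is concave. Since cross-entropy dominates entropy, $c(T)\ge H_T(W|U,S)$, and hence
\begin{equation}\label{eq:psi}
\psi(T)\le\tfrac1n\log|\cl K|-I_T(V;W|U,S).
\end{equation}
Finally, let $\cl K_T(m,\omega)$ be the set of keys $k'$ for which $(v^n(m,k',\omega),s^n,w^n)$ has type $T_{VSW}$.

We will use a causal form of the usual bound on the size of a type class.

\begin{lemma}\label{lem:count}
Suppose that each $a_i$ is a given function of $b^{i-1}$. Then at most $2^{nH_T(B|A)}$ sequences $b^n$ satisfy $T_{a^nb^n}=T$.
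\end{lemma}
\begin{proof}
Define $T(\cdot|a)$ arbitrarily when $T(a)=0$. Then $\prod_iT(b_i|a_i(b^{i-1}))$ is a probability distribution on $b^n$. It gives mass $2^{-nH_T(B|A)}$ to each sequence in question.
\end{proof}

Call $(\theta,\omega)$ \emph{good} if it has positive probability and $T=T(\theta,\omega)$ satisfies
\begin{align}
&\|T_{XSW}-P_{XSW}\|\le\delta_n,\qquad \E_T\dB(X,y(V,S))\le \DB+\eps_n,\label{eq:g1}\\
&I_T(X;V|S)\le\tfrac1n\log|\cl M|+\delta_n,\label{eq:g2}\\
&\tfrac1n\log|\cl K_T(m,\omega)|\le\psi(T)+\eta+\delta_n.\label{eq:g3}
\end{align}

\begin{lemma}\label{lem:good}
The pair $(\Theta,\Omega)$ is good with high probability.
\end{lemma}
\begin{proof}
Condition \eqref{eq:g1} follows from Chebyshev's inequality and admissibility.

For \eqref{eq:g2}, fix $T$ and $(m,k,s^n)$. Apply Lemma~\ref{lem:count} with $b_i=(x_i,w_i)$ and $a_i=(v_i,s_i)$. At most $2^{nH_T(X,W|V,S)}$ pairs $(x^n,w^n)$ produce type $T$, and each has probability at most $2^{-nH_T(X,W|S)}$ given $(k,s^n)$. Bounding $P(m|x^n,k)$ by one and summing over $m$ gives
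\[
\Pb[T(\Theta,\Omega)=T]\le|\cl M|\,2^{-nI_T(X,W;V|S)}\le|\cl M|\,2^{-nI_T(X;V|S)}.
\]
So \eqref{eq:g2} fails with probability at most $(n+1)^N2^{-n\delta_n}$.

For \eqref{eq:g3}, fix $T$ and $(m,s^n)$. Applying Lemma~\ref{lem:count} to each key, with $b_i=w_i$, gives
\[
\sum_{w^n}|\cl K_T(m,s^n,w^n)|\le|\cl K|\,2^{nH_T(W|V,S)}.
\]
The right side therefore bounds the expectation of $|\cl K_T(M,\Omega)|/P(W^n|M,S^n)$. By Markov's inequality and a union bound, with probability at least $1-(n+1)^N2^{-n\delta_n}$, all types $T$ satisfy
\[
|\cl K_T(M,\Omega)|\le|\cl K|\,2^{n(H_T(W|V,S)+\delta_n)}\,P(W^n|M,S^n).
\]
For the realized type $T$, the chain rule and the choice of $u_i$ give
\[
P(w^n|m,s^n)\le\prod_{i=1}^n2^\eta u_i(w_i|s_i)=2^{-n(c(T)-\eta)}.
\]
Combining the last two bounds proves \eqref{eq:g3}.
\end{proof}

\subsection{The mean type}
We would like to treat $T(\Theta,\Omega)$ as a scheme, but it may be far from satisfying $V-X-(S,W)$. For instance, if $S$ is binary and $v_i$ records the parity of the other $n-1$ letters of $s^n$, then $v_i\oplus s_i$ is constant along the block. By \eqref{eq:fresh}, however, $V_i$ is independent of $(S_i,W_i)$ given $\Theta$. Hence the mean type factors exactly:
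\begin{equation}\label{eq:mean}
T^\theta\triangleq\E[T(\theta,\Omega)\,|\,\Theta=\theta]=T^\theta_{VX}\,P_{SW|X}.
\end{equation}
The next lemma approximates $T^\theta$ by a mixture of types that occur close to the observed $\Omega$.

\begin{lemma}\label{lem:mean}
There is a set of values $\theta$, of probability tending to one, on which the following holds with $o(1)$ terms uniform in $\theta$. There are types $T_1,\dots,T_N$ and a convex combination $\bar T=\sum_j\mu_jT_j$, all depending on $\theta$, such that:
\begin{enumerate}[(a)]
\item Given $\Theta=\theta$, with probability $1-o(1)$ there exist $\omega_1,\dots,\omega_N$ within Hamming distance $n^{2/3}$ of $\Omega$ such that each $(\theta,\omega_j)$ is good and has type $T_j$.
\item $\min\{R_{X|UW}(\DE;\bar T),\ \psi(\bar T)+R_{X|VW}(\DE;\bar T)\}\le\Lambda^*+o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta_n\to0$ be the probability that $(\Theta,\Omega)$ is not good. Keep those $\theta$ for which the conditional probability of this event is at most $\sqrt{\beta_n}$. They have total probability at least $1-\sqrt{\beta_n}$. Fix such a $\theta$ and condition on it throughout.

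Let $A_T$ be the set of $\omega$ for which $(\theta,\omega)$ is good and has type $T$. Call $T$ \emph{heavy} if $\Pb[\Omega\in A_T]\ge(n+1)^{-N-1}$. The sets $A_T$ of heavy types together have probability at least $1-\sqrt{\beta_n}-1/(n+1)$. Let $\bar T$ be the average of the heavy types, with weights proportional to $\Pb[\Omega\in A_T]$. Then
\begin{equation}\label{eq:close}
\|\bar T-T^\theta\|\le\sqrt{\beta_n}+1/(n+1).
\end{equation}
By Carath\'eodory's theorem, $\bar T$ is a convex combination of $N$ heavy types $T_1,\dots,T_N$.

For (a), let $\Delta$ be the Hamming distance from $\Omega$ to $A_{T_j}$. It changes by at most one when one of the $n$ independent coordinates changes. McDiarmid's inequality \cite{McD} bounds each of $\Pb[\Delta\ge\E\Delta+t]$ and $\Pb[\Delta\le\E\Delta-t]$ by $e^{-2t^2/n}$. Since $\Pb[\Delta=0]\ge(n+1)^{-N-1}$, the second bound gives $\E\Delta=O(\sqrt{n\log n})$. The first then gives $\Pb[\Delta>n^{2/3}]\le e^{-n^{1/3}}$ for large $n$. Take a union bound over $j$.

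For (b), each $T_j$ satisfies \eqref{eq:g1} and \eqref{eq:g2}. By convexity, $\bar T$ satisfies \eqref{eq:g1}. All the $(X,S)$ marginals are within $\delta_n$ of $P_{XS}$, so concavity of $H(X|V,S)$ gives
\[
I_{\bar T}(X;V|S)\le\sum_j\mu_jI_{T_j}(X;V|S)+o(1)\le R+o(1).
\]
Now take any sequence of pairs $(n,\theta)$ with $n\to\infty$ along which $\bar T$ converges. By \eqref{eq:mean} and \eqref{eq:close}, the limit has the form $P_{XSW}P_{V|X}$. It satisfies \eqref{eq:feas}, so it defines a scheme $\sigma\in\Sigma$. Under the limit, $U-V-X-W-S$ is a Markov chain, and therefore
\[
I(V;W|U,S)=I(V;W|U)-I(V;S|U).
\]
By \eqref{eq:psi} and Property~\ref{pr}(a), the limit superior of the left side of (b) is at most $\Lambda(\sigma)\le\Lambda^*$. Compactness of the simplex gives the uniform statement.
\end{proof}

\subsection{The two attacks}
The henchman knows $\theta$ and $\omega$. With high probability he can find the points $\omega_j=(s^{(j)},w^{(j)})$ of Lemma~\ref{lem:mean}(a). He describes all $N$ of them, relative to $\omega$, in $O(n^{2/3}\log n)$ bits. He then announces and carries out the cheaper of two attacks.

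In the first attack, the eavesdropper computes $u^{(j)}=u^n(m,\omega_j)$ for each $j$ and forms the sequence $a_i=(u^{(j)}_i,w^{(j)}_i)_{j\le N}$. Its alphabet does not depend on $n$. Consider the channel that outputs the $j$th component of $a$ with probability $\mu_j$. Applied to $(X,A)\sim T_{x^na^n}$, it produces a triple $(X,U,W)$ with law $\sum_j\mu_j(T_j)_{XUW}=\bar T_{XUW}$. By Property~\ref{pr}(b),
\[
R_{X|A}(\DE;T_{x^na^n})\le R_{X|UW}(\DE;\bar T).
\]
The henchman sends $T_{x^na^n}$ and an index into the covering of Property~\ref{pr}(e). This achieves distortion at most $\DE$ at total rate $R_{X|UW}(\DE;\bar T)+o(1)$ or less.

In the second attack, he picks $j$ with $\psi(T_j)\le\psi(\bar T)$, which exists because $\psi$ is concave. He sends $j$, the type $T_j$, and the position of the true key in $\cl K_{T_j}(m,\omega_j)$. The eavesdropper can compute this set, and it contains the true key. By \eqref{eq:g3}, this step costs rate at most $\psi(\bar T)+\eta+o(1)$. She can now compute $v^n(m,k,\omega_{j'})$ for every $j'\le N$. The two then proceed as in the first attack, with $v$ in place of $u$. The total rate is at most
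\[
\psi(\bar T)+R_{X|VW}(\DE;\bar T)+\eta+o(1).
\]

In both attacks, the length of each part of the string is determined by $(m,\omega)$ and the preceding parts. By Lemma~\ref{lem:mean}(b), the cheaper attack has rate at most $\Lambda^*+\eta+o(1)$. This completes the converse.

\section{Achievability}\label{sec:ach}
We now prove Theorem~\ref{thm:ach}. The code is a two-layer Wyner--Ziv code with a separate second-layer codebook for each key. As in \cite{Henchman}, secrecy comes from a doubly exponential bound that holds for all reconstructions at once.

Fix $\sigma\in\Sigma$. Let $\eps_n\to0$ slowly enough to dominate the $o(1)$ terms in the reliability analysis below, which depend only on $P_{VXS}$. Take $|\cl K|=\lceil2^{nR_0}\rceil$ and index sets with the following rates, rounding their sizes up:
\begin{align*}
\cl J_1&:\ I(X;U)+\eps_n, & \cl M_1&:\ I(X;U|S)+2\eps_n,\\
\cl J_2&:\ I(X;V|U)+\eps_n, & \cl M_2&:\ I(X;V|U,S)+2\eps_n .
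\end{align*}
The message set $\cl M_1\times\cl M_2$ has rate $I(X;V|S)+o(1)$. Also,
\begin{equation}\label{eq:rho}
\rho\triangleq\frac1n\log\frac{|\cl K||\cl J_2|}{|\cl M_2|}=R_0+I(V;S|U)+o(1).
\end{equation}
For $j\in\cl J_1$, draw $u^n(j)$ i.i.d.\ from $P_U$. For $(k,l)\in\cl K\times\cl J_2$, draw $v^n(j,k,l)$ from $\prod_iP_{V|U=u_i(j)}$. Assign uniform bin indices $b_1(j)\in\cl M_1$ and $b_2(j,k,l)\in\cl M_2$. Given the first-layer codewords, all remaining draws are independent.

We use a standard estimate \cite[Chapter 2]{CK}. Given $u^n(j)$ and any $a^n$, for every joint type $T_{VA}$,
\begin{equation}\label{eq:type}
\Pb[(v^n(j,k,l),a^n)\text{ has type }T]\le2^{-nI_T(V;A|U)}.
\end{equation}
If $T_{UA}$ is the type of $(u^n(j),a^n)$, the probability is at least this bound times $(n+1)^{-|\cl V||\cl A|}\,2^{-nD(T_{V|U}\|P_{V|U}|T_U)}$. The same estimates hold for the first layer, without conditioning.

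\subsection{Interlude: counting the codewords that resemble a given sequence}
Let $C(j,m_2,a^n,T)$ be the number of pairs $(k,l)$ such that $b_2(j,k,l)=m_2$ and $(v^n(j,k,l),a^n)$ has type $T$. The next lemma is in the style of the codebook lemma of Csisz\'ar and Narayan \cite{CN}. Letting the alphabet of $a^n$ grow with $n$ makes the code independent of the eavesdropper.

\begin{lemma}\label{lem:book}
With high probability over the codebook,
\begin{equation}\label{eq:book}
C(j,m_2,a^n,T)\le n^2\,2^{n[\rho-I_T(V;A|U)]^+}
\end{equation}
for all $j$, $m_2$, $a^n\in\{1,\dots,n\}^n$ and $T$.
\end{lemma}
\begin{proof}
Condition on the first layer. The count is a sum of independent indicators, and by \eqref{eq:type} its mean $\mu$ is at most $2^{n(\rho-I_T(V;A|U))}$. The right side $t$ of \eqref{eq:book} is at least $n^2\max\{1,\mu\}$. The Chernoff bound gives, for $n\ge2$,
\[
\Pb[C\ge t]\le(e\mu/t)^t\le(e/n^2)^{n^2}.
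\]
For each $a^n$, at most $|\cl V|^n$ types can occur. A union bound over the resulting $2^{O(n\log n)}$ events finishes the proof.
\end{proof}

\subsection{Encoder and decoder}
Call a tuple of sequences \emph{typical} if its joint type is within $\delta_n$ of the corresponding marginal of $P_{XSW}P_{V|X}$.

If $\|T_{x^n}-P_X\|\le\delta_n/2$, the encoder rounds $T_{x^n}P_{V|X}$ to a joint type $Q_{VX}$. It keeps the $X$ marginal, does not enlarge the support, and changes each entry by $O(1/n)$. It selects the first $j$ for which $(u^n(j),x^n)$ has type $Q_{UX}$. It then selects the first $l$ for which $(v^n(j,k,l),x^n)$ has type $Q_{VX}$. If any step fails, it uses $j=l=1$. The message is $(b_1(j),b_2(j,k,l))$.

A single trial succeeds with probability at least $2^{-n(I(X;U)+o(1))}$ in the first search, and at least $2^{-n(I(X;V|U)+o(1))}$ in the second. So encoding succeeds with high probability. Let $V^n$ be the selected codeword. Given successful encoding, Chebyshev's inequality shows that $(V^n,X^n,S^n)$ is typical with high probability. The same holds for $(V^n,X^n,W^n)$, for any $P_{W|X}$ and any fixed codebook.

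The decoder finds the unique $j$ in bin $m_1$ with $(u^n(j),s^n)$ typical. It then finds the unique $l$ with $b_2(j,k,l)=m_2$ and $(v^n(j,k,l),s^n)$ typical, and outputs $y(v_i,s_i)$. The bins are independent of the codewords, the selected indices and $S^n$. Moreover, the choice of $j$ does not depend on the second layer. By \eqref{eq:type}, a wrong index passes one of the tests with probability at most
\[
\frac{|\cl J_1|}{|\cl M_1|}\,2^{-n(I(U;S)-o(1))}+\frac{|\cl J_2|}{|\cl M_2|}\,2^{-n(I(V;S|U)-o(1))}\le2\cdot2^{-n(\eps_n-o(1))}\to0 .
\]
We can therefore fix codebooks that satisfy \eqref{eq:book} and have vanishing probabilities of encoding failure and decoding error. By typicality and \eqref{eq:feas}, these codes are admissible. Their choice did not involve $W$ or $\dE$.

\subsection{Distortion at the eavesdropper}
Let $\cl E_n$ be the event that encoding succeeds and $(V^n,X^n,W^n)$ is typical. Since $m_1$ is a function of $j$, we may regard the list as a function of $(j,m_2,w^n)$.

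Suppose that $\cl E_n$ occurs and some $z^n$ in the list has distortion at most $\DE$. The type $T$ of $(v^n,x^n,w^n,z^n)$ then satisfies
\begin{equation}\label{eq:Tcond}
\|T_{VXW}-P_{VXW}\|\le\delta_n,\qquad \E_T\dE(X,Z)\le \DE .
\end{equation}
Fix such a $T$, and take $n\ge|\cl W||\cl Z|$. We count the outcomes that can produce $T$ by choosing, in order:
\begin{enumerate}[1)]
\item $(j,m_2)$, in $|\cl J_1||\cl M_2|$ ways;
\item $w^n$, in at most $2^{nH_T(W|U)}$ ways;
\item $z^n$ from the list, in at most $2^{n\RL}$ ways;
\item $(k,l)$, in at most $n^22^{n[\rho-I_T(V;W,Z|U)]^+}$ ways, by \eqref{eq:book} with $a_i=(w_i,z_i)$;
\item $x^n$, in at most $2^{nH_T(X|V,W,Z)}$ ways.
\end{enumerate}
Each resulting triple $(k,x^n,w^n)$ has probability at most $2^{-nH_T(X,W)}/|\cl K|$. By \eqref{eq:rho} and \eqref{eq:Tcond},
\begin{align*}
\tfrac1n\log(|\cl J_1||\cl M_2|/|\cl K|)&=I(X;V)-\rho+o(1),\\
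H_T(X,W)&=I(X;V)+H_T(W|V)+H_T(X|V,W)+o(1),\\
\rho-I_T(V;W|U)&=\kappa+o(1).
\end{align*}
The normalized logarithm of the contribution of $T$ is therefore at most
\begin{align*}
&\RL-\kappa+[\kappa-I_T(V;Z|U,W)]^+-I_T(X;Z|V,W)+o(1)\\
&\quad\stackrel{(a)}{=}\RL-\min\{\kappa+I_T(X;Z|V,W),\ I_T(V,X;Z|U,W)\}+o(1)\\
&\quad\stackrel{(b)}{\le}\RL-\min\{\kappa+R_{X|VW}(\DE;T),\ R_{X|UW}(\DE;T)\}+o(1)\\
&\quad\stackrel{(c)}{=}\RL-\Lambda(\sigma)+o(1).
\end{align*}
Step (a) uses the chain rule and the identity $\kappa-[\kappa-r]^+=\min\{\kappa,r\}$. Step (b) uses the distortion bound in \eqref{eq:Tcond}, and step (c) is Property~\ref{pr}(a). Summing over the polynomially many types gives \eqref{eq:exp}. This proves Theorem~\ref{thm:ach}, and with it Theorem~\ref{thm:main}(a).

\section{Lossless communication}\label{sec:lossless}
When Node B must recover the source, the order of degradation does not matter.

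\begin{cor}\label{cor}
Let $\dB$ be Hamming distortion, $\DB=0$ and $R\ge H(X|S)$. If either of $S$ and $W$ is a degraded version of the other, then both conclusions of Theorem~\ref{thm:main} hold with $\Lambda^*$ replaced by
\begin{equation}\label{eq:lossless}
\max_{P_{U|X}}\ \min\big\{R_{X|UW}(\DE),\ R_0+I(X;S|U)-I(X;W|U)\big\}.
\end{equation}
The codes in part (a) can be chosen so that $\Pb[Y^n\ne X^n]\to0$.
\end{cor}
\begin{proof}
For achievability, take $V=(U,X)$ in Theorem~\ref{thm:ach}. Correct decoding of $V^n$ then recovers $X^n$ exactly.

Suppose that $S$ is a degraded version of $W$. Every scheme in $\Sigma$ has $H(X|V,W)\le H(X|V,S)=0$. Hence $R_{X|VW}(\DE)=0$ and $I(X;S|V)=I(X;W|V)$. It follows that $\kappa=R_0+I(X;S|U)-I(X;W|U)$, and Theorem~\ref{thm:main}(b) gives the converse.

In the other case, assume $X-S-W$ and a deterministic decoder. Bayes' rule gives
\[
P(X^n|M,W^n)=P(X^n|M,S^n)\cdot\frac{P(X^n|W^n)}{P(X^n|S^n)}\cdot\frac{P(M|S^n)}{P(M|W^n)} .
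\]
With high probability, $X^n$ is within Hamming distance $o(n)$ of one of the $|\cl K|$ decryptions. It thus lies in a set of size $2^{n(R_0+o(1))}$ determined by $(M,S^n)$, so the first factor is at least $2^{-n(R_0+o(1))}$ with high probability. The second factor is $2^{-n(I(X;S)-I(X;W)+o(1))}$ with high probability, by the law of large numbers. The reciprocal of the third has expectation at most one because $M-S^n-W^n$, so the third is at least $2^{-n\delta_n}$ with high probability.

Listing the most probable source sequences therefore succeeds at rate $R_0+I(X;S)-I(X;W)+o(1)$. Ignoring $M$ and using Property~\ref{pr}(e) succeeds at rate $R_{X|W}(\DE)+o(1)$. The smaller of these rates is the value in \eqref{eq:lossless} at constant $U$.
\end{proof}

As an example, let $X$ be a uniform bit, $S$ constant, $\dE$ Hamming distortion, and $W$ equal to $X$ erased with probability $\alpha$. Write $t=H(X|U)$, so that $I(X;W|U)=(1-\alpha)t$. Put $d_\lambda=1/(1+2^\lambda)$. For a $\mathrm{Bern}(q)$ source,
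\[
F_\lambda(q)=\begin{cases}\lambda q,&0\le q\le d_\lambda,\\ h(q)-h(d_\lambda)+\lambda d_\lambda,&d_\lambda\le q\le1/2.\end{cases}
\]
Since $q/h(q)$ is increasing and $\lambda d_\lambda\le h(d_\lambda)$, the ratio $F_\lambda(q)/h(q)$ is nondecreasing. Thus $F_\lambda(q)\le h(q)F_\lambda(1/2)$. By Property~\ref{pr}(d), the best $U$ for a given $t$ is $X$ erased with probability $t$, and \eqref{eq:lossless} becomes
\[
\max_{0\le t\le1}\ \min\Big\{\alpha t\Big[1-h\Big(\min\Big\{\frac{\DE}{\alpha t},\frac12\Big\}\Big)\Big],\ R_0-(1-\alpha)t\Big\},
\]
where the first term is zero if $\alpha t=0$.

For $\alpha=0.4$ and $R_0=1/2$, this is positive exactly when $\DE<1/6$, as claimed in the introduction. A constant $U$ gives no secrecy there. More generally, for $\alpha<1$ and $\RL<R_0$, the enforceable distortion is at most $\alpha(R_0-\RL)/(2(1-\alpha))$, which tends to zero as $\RL$ approaches $R_0$. The jump at $\RL=R_0$ found in \cite[Theorem 1]{Henchman} thus disappears as soon as the eavesdropper sees a positive fraction of the source.

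\section{Other orderings of the side information}\label{sec:limits}
Recall that $W$ is \emph{less noisy} than $S$ if $I(V;W)\ge I(V;S)$ whenever $V-X-(S,W)$. The same inequality then holds conditionally on any function of $V$.

\begin{prop}
Theorem~\ref{thm:main}(b) can fail (i) when $W$ is less noisy than $S$, and (ii) when $W$ is constant.
\end{prop}
\begin{proof}
In both examples $R_0=0$. We apply Theorem~\ref{thm:ach} to blocks of three or two letters, and obtain a rate $\RL>\Lambda^*$ at which $\pi_n\to0$ along multiples of that block size. For other $n$, the leftover letters are ignored.

(i) Let $X$ be a uniform bit. Let $S$ be $X$ flipped with probability $p=0.4$, and let $W$ be $X$ erased with probability $0.96=4p(1-p)$. Then $W$ is less noisy than $S$ \cite[Example 5.4]{EK}, so every scheme has $\kappa\le0$. Use Hamming distortions with $R=1$, $\DB=0.352$ and $\DE=0.43$.

For $\sigma\in\Sigma$, put $q_v=\min_xP(x|v)$. The least error probability given $(V,S)$ is $\E\min\{q_V,0.4\}$, and this must be at most $0.352$. Since $q\le1.25\min\{q,0.4\}$ on $[0,1/2]$, we get $\E q_V\le0.44$. The least error probability given $(V,W)$ is then at most $0.96\cdot0.44<\DE$. By Property~\ref{pr}(c), $\Lambda^*\le0$.

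On triples, take $U=V=(X_1\oplus X_2,X_1\oplus X_3)$, which has rate at most $2/3$ per letter. Majority decoding gives Node B distortion $3p^2(1-p)+p^3=0.352$. The least distortion given $(V,W^3)$ is $0.96^3/2>0.44$. By Property~\ref{pr}(c), this scheme has $\Lambda>0$.

(ii) Let $q>2^{20}$ be prime. Measure information in units of $\log q$, so that one bit equals $\gamma<1/20$. Let $X=(A,B)$ be uniform on $\mathbb F_q^2$. The side information $S$ is an erasure $\mathsf e$ with probability $3/4$, and is $(1,A)$ or $(2,B)$ with probability $1/8$ each.

A reconstruction $y=(\pm,c)$ is \emph{right} if $A\pm B=c$, and $\dB$ is the indicator that it is not. Let $\cl Z=\cl Y^{\cl S}$ and $\dE(x,z)=\sum_sP(s|x)\,\dB(x,z(s))$. Take $R=1$ and $\DB=\DE=3/4$.

For $\sigma\in\Sigma$, the choice $z=y(V,\cdot)$ shows that $R_{X|V}(\DE)=0$. Since $A$ and $B$ are independent,
\[
I(V;S)=\tfrac18\big(I(V;A)+I(V;B)\big)\le\tfrac18I(V;X)\le\tfrac18\big(1+I(V;S)\big).
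\]
Hence $\kappa\le I(V;S)\le1/7$, and $\Lambda^*\le1/7$.

On pairs $(X,X')$, take $U=V=G$, where $G=(A'-A-B,\ B'-A+B)$. This has rate at most one per letter. Given $G$, each of $X$ and $X'$ is uniform and determines the other. Furthermore, $A'$, $B'$, $A$ and $B$ reveal $A+B$, $A-B$, $A'+B'$ and $A'-B'$, respectively. Node B is therefore right on one letter whenever the other letter's side information is not erased, which meets $\DB$.

It remains to bound $I=I(X,X';Z,Z'|G)$ for any $(Z,Z')$ with average distortion at most $3/4$. Let $p$ and $p'$ be the probabilities that $Z(\mathsf e)$ and $Z'(\mathsf e)$ are right. Each right answer fixes a linear form in $X$, and the two forms are linearly independent. Two bits specify which answers are right, so $H(X|G,Z,Z')\le2\gamma+2-p-p'$. That is,
\[
I\ge p+p'-2\gamma .
\]
Next, let $\tilde S$ be drawn from $X$ as $S$ is, but conditioned on no erasure. Let $r$ be the probability that $Z(\tilde S)$ is right. When it is right, $(Z,\tilde S)$ determines $X$. Since $H(X|G,\tilde S)=1$,
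\[
I\ge I(X;Z|G,\tilde S)\ge r-\gamma .
\]
Likewise $I\ge r'-\gamma$ for the second letter. The distortion constraint now gives
\[
\tfrac12\le\tfrac34(p+p')+\tfrac14(r+r')\le\tfrac54I+2\gamma .
\]
The scheme thus withstands every list rate below $\frac15-\frac45\gamma>0.16>\frac17$ per letter.
\end{proof}

For these orderings Theorem~\ref{thm:ach} still gives a lower bound, but we do not know the critical list rate for lossy communication. We have also not treated the combination of side information with the noisy channels of \cite{YLL}.

\appendix[Cardinality bounds]
Fix $\sigma\in\Sigma$ and $\lambda_1,\lambda_2\ge0$, and put
\[
G_1=\E F_{\lambda_1}(P_{X|UW}),\qquad G_2=I(V;S|U)-I(V;W|U)+\E F_{\lambda_2}(P_{X|VW}).
\]
With $P_{VX|U}$ fixed, the quantities $P_X$, $H(X|V,S)$, $\E \dB$, $G_1$ and $G_2$ are linear in $P_U$. Preserving them imposes $|\cl X|+4$ linear equations, which include normalization. So there is a nonnegative solution with at most $|\cl X|+4$ atoms.

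Next, for each remaining $u$, hold $P_{X|V}$ fixed and vary $P_{V|U=u}$. Preserve $P_{X|U=u}$, and hence $G_1$, together with the contributions of $u$ to $H(X|V,S)$, $\E \dB$ and $G_2$. These are $|\cl X|+3$ linear equations, so $|\cl X|+3$ atoms suffice.

The new scheme $\sigma'$ lies in $\Sigma$. By Property~\ref{pr}(d),
\[
\Lambda(\sigma')\ge\min\{G_1-\lambda_1\DE,\ R_0+G_2-\lambda_2\DE\},
\]
and suitable slopes bring the right side arbitrarily close to $\Lambda(\sigma)$. The supremum is therefore unchanged by the cardinality bounds. It is attained, by compactness and Property~\ref{pr}(a).

\end{document}
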